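\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\MC}{\widehat{\mathbb{M}}}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\XX}{\overline{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\smallskip}

\title[Global null electromagnetic fields]{Global null electromagnetic fields and maximal one-sided CR extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper develops the function theory of the maximal complex surface bounded by a shear-free rotating congruence, and draws two conclusions. First, every such congruence, on an arbitrary open subset of Minkowski space, carries null electromagnetic fields defined on the whole of that set, with prescribed jets along finitely many rays. There are always two such fields with no common zero, while a single field with no zero need not exist. Second, any closed subset of a Cauchy sphere is the set on which some globally defined shear-free rotating congruence fails to be analytic. In particular there are nowhere analytic rotating congruences, which settles a problem of Holland and Sparling.
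\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a connected open subset of Minkowski space $\MM$, or of its conformal compactification $\MC$. Let $k$ be a smooth null vector field tangent to a foliation of $U$ by null geodesics, or {\it rays}. The tensor $\nabla_ak_b$ induces a bilinear form on $k^\perp/k$. The congruence is {\it shear-free} if the trace-free symmetric part of this form is zero, and {\it rotating} if its skew part is nowhere zero. Let $m$ be a complex null vector such that $k,m,\bar m$ span $k^\perp\otimes\C$ and $k\wedge m$ is self-dual. A {\it field adapted to $k$} is a smooth complex $2$-form $G$ such that
$$dG=0,\qquad G\in\C\,k^\flat\wedge m^\flat\quad\text{at each point.}$$
Its real part solves the source-free Maxwell equations, and wherever it is nonzero it is null with principal direction $k$. We allow $G$ to have zeros unless the contrary is stated.

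Robinson \cite{Robinson} showed that an analytic shear-free congruence has nonzero adapted fields locally. Tafel \cite{Tafel} found that this can fail for smooth congruences in curved space-times, where the problem is one of solving a tangential Cauchy--Riemann equation on an abstract CR manifold. See \cite{NT} for a survey, and Curry \cite{Curry} for a recent proof that the existence of a field does not force that CR manifold to be embeddable. In flat space, the rays of a shear-free congruence form a CR submanifold $N$ of the indefinite hyperquadric $Q\subset\CP^3$. By the Kerr theorem \cite{Penrose,PR}, the congruence is analytic exactly when $N$ is cut out of $Q$ by a complex surface. If the congruence is smooth and rotating, then $N$ bounds a complex surface on one side of $Q$ (Baird and Wood \cite{BW}, Holland and Sparling \cite{HS}).

The work closest to ours is \cite{HS}, which has two main results. One is that a smooth shear-free rotating congruence has nonzero adapted fields {\it locally}. Global existence is there shown to be equivalent to the existence of a global closed $(2,0)$-form on $N$, and is not decided. The other is an example of a rotating congruence whose complex surface cannot be continued across $Q$ {\it at one point}. Whether this can happen at every point is left open in \cite[\S4]{HS}. Non-analytic examples without rotation are given by Baird and Eastwood \cite{BE}.

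This paper strengthens both results. First, we prove that global fields always exist (Theorem \ref{global}). For every shear-free rotating congruence on every $U$, there are adapted fields on all of $U$ which agree to any given order with given local fields at finitely many points on distinct rays. They are analytic if the congruence is. Nothing is assumed about the topology of $U$, about the behavior of $k$ near its boundary, or about the space of leaves, which may be non-Hausdorff. One can always find two global fields with no common zero. The number two is optimal, since we construct a rotating congruence on an open subset of $\MM$ for which every adapted field has a zero (Theorem \ref{zeros}). The hypothesis of rotation cannot be omitted either: the Kerr congruence, whose rotation vanishes only on a hypersurface, has no global field except $0$ (Theorem \ref{kerr}).

Second, we show that after an arbitrarily small perturbation of a compact piece of $N$, the set of points with no two-sided extension can be any prescribed compact set in the interior of that piece (Theorem \ref{essential}). Hence, for every closed subset $E$ of a Cauchy sphere, there is a smooth shear-free rotating congruence on all of $\MC$ which fails to be analytic precisely on its rays through $E$ (Theorem \ref{nonanalytic}). When $E$ is the whole sphere, the congruence is nowhere analytic.

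Both results come from continuing the one-sided extension as far as its points and its tangent planes remain positive for the twistor norm. The resulting surface is Stein off a curve, and it carries an explicit strictly plurisubharmonic function which is smooth up to $N$. The $L^2$ method of H\"ormander and the boundary regularity theory of Kohn then supply global CR functions.

\section{Twistor space}\label{twistor}

We begin by recalling the twistor correspondence in the form needed below; details are in \cite{PR,HS,BE}. Give $\C^4$ its standard inner product $(\cdot,\cdot)$, and put
$$J=\operatorname{diag}(1,1,-1,-1),\qquad h(Z,Z')=(JZ,Z').$$
The same symbols denote the induced forms on the dual space. For a point $[Z]\in\CP^3$ and a hyperplane $P=\ker W\subset\C^4$, define
$$s=\frac{h(Z,Z)}{|Z|^2},\qquad t=\frac{h(W,W)}{|W|^2}.$$
The hyperquadric is $Q=\{s=0\}$.

\begin{lemma}\label{eigen}
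The eigenvalues of $h|_P$ with respect to $(\cdot,\cdot)$ are $1$, $-1$ and $-t$.
\end{lemma}
\begin{proof}
Each eigenspace of $J$ meets $P$ nontrivially, which accounts for $1$ and $-1$. If $w$ is a unit normal to $P$, then the trace of $h|_P$ is $\operatorname{tr}J-(Jw,w)=-t$.
\end{proof}

The projective lines in $Q$ are the graphs $L_g=\{[z,gz]:z\in\C^2\setminus0\}$ with $g\in U(2)$, and this identifies $\MC$ with $U(2)$. A point $p\in Q$ corresponds to the ray $\{g:p\in L_g\}$. The determinant maps each ray bijectively onto the unit circle, so each ray meets the {\it Cauchy sphere} $SU(2)$ exactly once. The light cone of a point $g_\infty$ is $\{\det(g-g_\infty)=0\}$, and its complement is a copy of $\MM$.

A congruence on $U$ defines a map $\Phi:U\to Q$ of rank three, which sends each point to its ray. By \cite[\S6]{HS} (see also \cite{BE}), the congruence is shear-free if and only if the local images $N$ of $\Phi$ are CR submanifolds of CR dimension one, and the Levi form of $N$ is then the rotation.

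It is useful to have this in spinor form. In another basis, $Z=(\mu,o)\in\C^2\oplus\C^2$ and $h(Z,Z)=2\re(o^*\mu)$. Points of $\MM$ are Hermitian matrices $x$, and $\Phi(x)=[ixo,o]$, where $o=o(x)$ is the spinor of $k$. Then $h(dZ,Z)=i\,o^*dx\,o$, so the contact form of $Q$ pulls back to a nonzero multiple of $k^\flat$. The $(1,0)$-forms of $N$ pull back to the span of the two components of $d\mu-ix\,do=i\,dx\,o$. For the appropriate orientation, this is the span of $k^\flat$ and $m^\flat$. Thus, as in \cite[\S9]{HS}, adapted fields are locally the pullbacks of closed $(2,0)$-forms on $N$.

\begin{definition}
A three-dimensional CR submanifold $N\subset Q$ of CR dimension one is called rotating if the Levi form of $Q$ is nowhere zero on $T^{1,0}N$.
\end{definition}

Such an $N$ is strictly pseudoconvex and transverse to the contact distribution of $Q$. By the preceding remarks, a shear-free congruence is rotating if and only if the local images of $\Phi$ are.

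At a point $[Z]$ of a rotating $N$, the complex span of $TN$ is tangent to the projectivization of a hyperplane $P$. This hyperplane has a basis $Z,V,V_0$, where $V$ represents $T^{1,0}N$, with
$$h(Z,Z)=h(V,Z)=0,\qquad h(V,V)\ne0,\qquad h(V_0,Z)\neq0.$$
So $h|_P$ is nondegenerate, and $t\ne0$ by Lemma \ref{eigen}. Exchanging $(Z_1,Z_2)$ with $(Z_3,Z_4)$ changes the sign of $h$, and acts on $\MC$ by $g\mapsto g^{-1}$. For a connected $N$ or $U$ we may therefore assume, and we shall, that
$$t>0\quad\text{along }N.$$

\begin{lemma}\label{incidence}
Let $N$ be rotating, and let $I(N)=\{(g,p)\in\MC\times N:p\in L_g\}$. The projection $I(N)\to\MC$ is a local diffeomorphism, and each local inverse defines a shear-free rotating congruence.
\end{lemma}
\begin{proof}
The manifold $I(N)$ is a circle bundle over $N$, so it has dimension four. The kernel of the differential of the projection is $T_pL_g\cap T_pN$. This is zero, because the nondegenerate three-dimensional space $P$ contains no totally null $2$-plane. The last assertion is the correspondence recalled above.
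\end{proof}

Following \cite{HS}, we say that $N$ has a {\it two-sided extension} at $p$ if near $p$ it is the intersection of $Q$ with a complex surface without boundary. By the Kerr theorem \cite{BE,HS}, a shear-free congruence is analytic near $x$ if and only if its CR manifold has a two-sided extension at $\Phi(x)$.

\section{Positive surfaces}\label{positive}

By a complex surface with boundary we mean a smooth four-dimensional submanifold $C\subset\CP^3$, with possibly empty boundary, whose tangent spaces are complex. In suitable affine coordinates, $C$ is locally a graph $z_3=f(z_1,z_2)$, where $f$ is holomorphic in the interior and smooth up to the boundary. Evaluating $t$ on the projective tangent planes makes $t$ a smooth function on $C$.

\begin{definition}
The surface $C$ is positive if $t>0$ on $C$, $s>0$ in the interior of $C$, and $s=0$ on $\dd C$.
\end{definition}

Let $Z$ be a local holomorphic lift of $C$ to $\C^4$, and let $W$ be a nonzero holomorphic covector defining the tangent planes. Then
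\begin{equation}\label{contact}
W(Z)=0,\qquad W(dZ)=0,\qquad dW(Z)=0.
\end{equation}
Put $\omega=i\dd\db\log|Z|^2$ and $\omega'=i\dd\db\log|W|^2$. Thus $\omega$ is the induced Fubini--Study metric, and $\omega'\ge0$. We may take $W=Z\wedge\dd_1Z\wedge\dd_2Z$, and then the determinant of $\omega$ is $|W|^2/|Z|^6$. Hence
\begin{equation}\label{ricci}
\operatorname{Ric}\omega=3\omega-\omega'.
\end{equation}

\begin{lemma}\label{weight}
Let $C$ be a positive surface.

\noindent 1. The functions $1/s$ and $1/t$ are plurisubharmonic in the interior of $C$.

\noindent 2. Along $\dd C$ we have $ds\ne0$, and $C$ is strictly pseudoconvex there.

\noindent 3. The function
$$\varphi=\frac1{s+t}+\frac3t$$
is smooth up to the boundary, and $i\dd\db\varphi\ge\frac12(\omega+\omega')$.
\end{lemma}

\begin{proof}
Fix a point and a $(1,0)$-vector $\xi$ there, and write $\LL f=\sum f_{j\bar l}\xi_j\bar\xi_l$. Put
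$$V=dZ(\xi),\quad V'=dW(\xi),\quad a=\dd s(\xi),\quad b=\dd t(\xi),\quad r=s+t.$$
Multiplying $Z$ and $W$ by holomorphic functions, we arrange that $|Z|=|W|=1$ and $(dZ,Z)=(dW,W)=0$ at the point. Then $\LL\log|Z|^2=|V|^2$, $\LL\log|W|^2=|V'|^2$, and
$$a=h(V,Z),\qquad \LL s=h(V,V)-s|V|^2.$$

By Lemma \ref{eigen}, the form $h+t(\cdot,\cdot)$ has eigenvalues $1+t$, $t-1$ and $0$ on $P=\ker W$. Exactly one of these is positive. The form takes the value $r>0$ on $Z\in P$, and $V\in P$ by \eqref{contact}. The reversed Cauchy--Schwarz inequality therefore gives $r\,(h(V,V)+t|V|^2)\le|a|^2$. By \eqref{contact}, the same reasoning applies to $W$ and $V'$ in the annihilator of $Z$, with $s$ and $t$ exchanged. We obtain
\begin{equation}\label{basic}
\LL s\le\frac{|a|^2}r-r|V|^2,\qquad \LL t\le\frac{|b|^2}r-r|V'|^2.
\end{equation}

Since $r\ge t$, it follows that
$$\LL\frac1t=\frac{2|b|^2}{t^3}-\frac{\LL t}{t^2}\ge\frac{|b|^2}{t^3}\ge\frac{|b|^2}{r^3}.$$
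The same calculation applies to $1/s$ where $s>0$. This proves 1.

At a boundary point, $Z$ is a null vector of the nondegenerate form $h|_P$, so $a\ne0$ for some $\xi$. When $a=0$, \eqref{basic} gives $\LL(-s)\ge t|V|^2$. This proves 2.

Finally, \eqref{basic} gives
$$\LL\frac1r\ge\frac{2|a+b|^2-|a|^2-|b|^2}{r^3}+\frac{|V|^2+|V'|^2}r
=\frac{|a+2b|^2-3|b|^2}{r^3}+\frac{|V|^2+|V'|^2}r.$$
Adding $3\LL(1/t)$ and using $r\le2$ proves 3.
\end{proof}

{\bf Remark.} In the interior, \eqref{contact} says that $([Z],[W])$ is a horizontal map into a period domain for $SU(2,2)$. Part 1 is a form of the horizontal pseudoconvexity of such domains, due to Griffiths and Schmid \cite{GS}. The point of part 3 is that $\varphi$ stays smooth where $s=0$.

\section{The maximal one-sided extension}\label{maximal}

Let $\mathcal S$ be the set of all germs of positive surfaces, at interior points and at boundary points. The germs of any one surface $C$ form a copy of $C$ in $\mathcal S$, and we use these copies as charts. Let $F:\mathcal S\to\CP^3$ send a germ to its base point.

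\begin{lemma}
The space $\mathcal S$ is Hausdorff.
\end{lemma}
\begin{proof}
Suppose that the germs of $C$ and $C'$ at a point $p$ cannot be separated. Shrink the surfaces so that $C$ is relatively closed in a ball about $p$, and $C'$ lies in that ball and has connected interior. The set of interior points of $C'$ at which the germs of $C$ and $C'$ agree is open and nonempty. A limit point of this set in the interior of $C'$ lies in $C$ and has $s>0$. It is thus interior to $C$, and it belongs to the set by the identity theorem. Hence $C$ contains the interior of $C'$, and so all of $C'$. By symmetry, the two germs at $p$ are equal.
\end{proof}

Each component $\XX$ of $\mathcal S$ is therefore a complex manifold with strictly pseudoconvex boundary, immersed in $\CP^3$ by $F$. It is second countable, since it carries the metric $\omega$. Its interior $X$ is connected. The boundary $\dd\XX$ is in general noncompact, and may be only a small part of the metric boundary of $X$.

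Let $N$ be rotating. Near any of its points, an affine projection to $\C^2$ represents $N$ as the graph of a CR function over a strictly pseudoconvex hypersurface. By Lewy's theorem \cite{Lewy}, this function has a unique local holomorphic extension to the pseudoconvex side, smooth up to the boundary. Its graph $C$ is the one-sided extension of \cite[\S5]{HS}. After shrinking, $t>0$ on $C$. The proof of Lemma \ref{weight}, part 2, uses only that $s=0<t$ at the point. It shows that $ds\neq0$ and that the pseudoconvex side is $s>0$. So $C$ is positive, and it determines the only germ of a positive surface with boundary $N$.

In this way $N$ becomes an open subset of $\dd\mathcal S$. Applying this to the local images of $\Phi$, we see that a shear-free rotating congruence on a connected $U$ determines a component $\XX$ and a submersion
$$\tilde\Phi:U\to\dd\XX,\qquad F\circ\tilde\Phi=\Phi.$$
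We call $\XX$ the {\it maximal one-sided extension} of the congruence.

\begin{theorem}\label{stein}
There is a proper analytic subset $R\subset X$ such that $X\setminus R$ is Stein.
\end{theorem}
\begin{proof}
Choose affine coordinates in which some germ belonging to $X$ is a graph $z_3=f(z_1,z_2)$. Let $R$ consist of the germs which are based in the plane at infinity, or on which $(z_1,z_2)$ are not local coordinates. This is a proper analytic subset, so $X\setminus R$ is connected.

Let $Y$ be the component of $f$ in the sheaf of holomorphic functions on $\C^2$. This Riemann domain is the domain of existence of $f$, so it is Stein by the theorem of Cartan--Thullen and Oka \cite[\S5.4]{Hbook}. Regarding its points as germs of graphs, we get smooth functions $s$ and $t$ on $Y$. By the definition of $X$, the set $X\setminus R$ is a component of $\{s>0,\ t>0\}\subset Y$. If $\psi$ is a strictly plurisubharmonic exhaustion of $Y$, then by Lemma \ref{weight} the function $\psi+1/s+1/t$ is one of $X\setminus R$.
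\end{proof}

\section{Global CR functions}\label{functions}

Fix a component $\XX$, and let $\A$ be the Fr\'echet algebra of smooth functions on $\XX$ which are holomorphic in $X$. We shall use the following standard results.

\begin{itemize}
\item[(H1)] Let $\omega$ be a K\"ahler metric, not necessarily complete, on a Stein manifold, and let $\psi$ be smooth with $\operatorname{Ric}\omega+i\dd\db\psi\ge\omega$. Then every $\db$-closed $(0,1)$-form $f$ in $L^2(e^{-\psi}dV_\omega)$ equals $\db u$ for some $u$ with $\|u\|\le\|f\|$.
\item[(H2)] If $u$ and $f$ are locally square integrable on a complex manifold and $\db u=f$ off a proper analytic subset, then $\db u=f$ everywhere.
\end{itemize}
The first is H\"ormander's estimate \cite{H65}, in the form of Demailly \cite[Th\'eor\`eme 4.1]{Demailly} applied to the anticanonical bundle. The second, and the device of combining it with the first, are also in \cite{Demailly}.

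Next, let $D\Subset\C^2$ be a smoothly bounded strictly pseudoconvex domain, with a Hermitian metric and a positive weight which are smooth on $\bar D$.
\begin{itemize}
\item[(K1)] If a $(0,1)$-form lies in the domains of $\db$ and $\db^*$, then the derivatives $\dd/\dd\bar z_j$ of its coefficients are in $L^2(D)$.
\item[(K2)] Let $w\in L^2(D)$ be orthogonal to the holomorphic $L^2$ functions, with $\db w\in L^2(D)$. If $\db w$ is smooth up to the boundary near $p\in\dd D$, then so is $w$.
\end{itemize}
These are the Morrey--Kohn basic estimate and Kohn's local regularity theorem for the canonical solution \cite[Chapters II and III]{FK}. The weighted statements reduce to the unweighted ones by a conformal change of metric, which can be chosen to preserve the norm on functions and does not alter the domains of $\db$ and $\db^*$.

From now on, norms on $X$ are taken with the metric $\omega$ and the measure $e^{-2\varphi}dV_\omega$. The next proof is a localization of the kind used for the Bergman kernel since Kerzman \cite{Kerzman}.

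\begin{lemma}\label{dbar}
Let $T\subset\XX$ be compact. There is a continuous linear map $f\mapsto u$, from the smooth $\db$-closed $(0,1)$-forms on $\XX$ supported in $T$ to $C^\infty(\XX)$, such that $\db u=f$.
\end{lemma}

\begin{proof}
\step{1}{There is an $L^2$ solution of the form $u=\db^*v$ with $\db v=0$.}
By \eqref{ricci} and Lemma \ref{weight}, $\operatorname{Ric}\omega+2i\dd\db\varphi\ge4\omega$. Apply (H1) on $X\setminus R$, and then (H2). This shows that the range of $\db:L^2(X)\to L^2_{0,1}(X)$ consists of all the $\db$-closed $L^2$ forms. In particular the range is closed, and hence so is the range of the Hilbert space adjoint $\db^*$. The solution $u$ of least norm is orthogonal to $\ker\db$, so $u=\db^*v$. We may take $v$ orthogonal to $\ker\db^*$. Then $v$ lies in the range of $\db$, and $\db v=0$.

\step{2}{The function $u$ is smooth on $\XX$.}
In $X$ this is elliptic regularity. Let $p\in\dd\XX$. In suitable coordinates at $p$ the boundary is strictly convex. Cutting off a cap and rounding its edge, we obtain a smoothly bounded strictly pseudoconvex domain $D\subset X$ whose closure is a compact neighborhood of $p$ in $\XX$. Let $\chi$ be a smooth real function on $\XX$, equal to $1$ near $p$, and supported in the interior of $\bar D$ relative to $\XX$.

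If $w$ is in the domain of $\db$ on $D$, then $\chi w$, extended by zero, is in the domain of $\db$ on $X$. Hence
$$(\chi v,\db w)_D=(v,\db(\chi w))_X-(v,w\,\db\chi)_X=(\chi u-e,w)_D,$$
where $e=\langle v,\db\chi\rangle$ is the pointwise inner product. So $\chi v$ is in the domain of $\db^*$ on $D$, and $\chi u-e$ is orthogonal to the holomorphic $L^2$ functions on $D$. Also $\db(\chi v)=\db\chi\wedge v\in L^2$.

The same conclusions hold for a larger cutoff $\chi'$ equal to $1$ near the support of $\chi$. Applying (K1) to $\chi'v$ gives $\db e\in L^2(D)$. Therefore
$$\db(\chi u-e)=\chi f+u\,\db\chi-\db e$$
lies in $L^2(D)$, and it equals $f$ near $p$. By (K2), $\chi u-e$ is smooth up to the boundary near $p$, where it equals $u$.

\step{3}{The map $f\mapsto u$ is continuous.}
It is linear and continuous into $L^2(X)$, so the closed graph theorem applies.
\end{proof}

By a holomorphic $\nu$-jet at a point of $\XX$ we mean a polynomial of degree at most $\nu$ in local holomorphic coordinates centered there.

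\begin{theorem}\label{jets}
1. Given holomorphic $\nu$-jets at distinct points $p_1,\dots,p_n\in\dd\XX$, there is a function in $\A$ having those jets.

\noindent 2. Given $p\in\dd\XX$ and a compact set $T\subset\XX$, there are $\gamma\in\A$ and $\delta>0$ such that
$$\gamma(p)=0,\qquad d\re\gamma=-ds\ \text{ at }p,\qquad \re\gamma\le-\delta\operatorname{dist}(\cdot,p)^2\ \text{ on }T.$$
\end{theorem}

\begin{proof}
For large $M$, the defining function $(e^{-Ms}-1)/M$ is strictly plurisubharmonic near $p_i$. Its Levi polynomial $q_i$, in coordinates $z$ centered at $p_i$, satisfies $q_i(0)=0$ and $d\re q_i=-ds$ at $p_i$. Moreover $\re q_i\le-c|z|^2$ on $\XX$ near $p_i$, for some $c>0$. Choose cutoffs $0\le\chi_i\le1$ with disjoint compact supports in these neighborhoods, equal to $1$ near $p_i$.

Given jets $j_i$ and a number $\lambda\ge1$, let $j_i^\lambda$ be the Taylor polynomial of degree $\nu$ of $e^{-\lambda q_i}j_i$. Its coefficients grow at most polynomially in $\lambda$. The function
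$$w_\lambda=\sum_i\chi_ie^{\lambda q_i}j_i^\lambda$$
has the given jets. The form $\db w_\lambda$ is supported in a fixed compact set, and tends to zero in $C^\infty$ as $\lambda\to\infty$, because $\re q_i$ has a negative upper bound on the support of $d\chi_i$. Lemma \ref{dbar} gives $u_\lambda\to0$ in $C^\infty(\XX)$ with $w_\lambda-u_\lambda\in\A$. The jets of elements of $\A$ thus form a dense subspace of a finite-dimensional space. This proves 1.

For 2, take $n=1$, $p_1=p$ and $w_\lambda=\chi_1e^{\lambda q_1}$. By 1, the algebra $\A$ contains coordinates $z_1,z_2$ at $p$. Adding to $u_\lambda$ a linear combination of $1,z_1,z_2$ whose coefficients tend to zero, we arrange that $u_\lambda$ and $du_\lambda$ vanish at $p$. On $T$ we then have
$$|u_\lambda|\le o(1)\operatorname{dist}(\cdot,p)^2,\qquad |w_\lambda|\le|w_1|\le1-c'\operatorname{dist}(\cdot,p)^2,$$
with $c'>0$ independent of $\lambda$. Take $\gamma=(w_\lambda-u_\lambda-1)/\lambda$ with $\lambda$ large.
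\end{proof}

To treat analytic congruences, we need functions which continue across the boundary. Let $\mathcal Y\supset X$ be the component containing $X$ of the manifold of all germs of complex surfaces without boundary in $\CP^3$. Let $N_a\subset\dd\XX$ be the open set of germs whose boundary has a two-sided extension. Passing to that extension embeds $N_a$ in $\mathcal Y$.

\begin{lemma}\label{analytic}
There is an open set $X^+\subset\mathcal Y$ containing $X\cup N_a$ whose holomorphic functions realize arbitrary holomorphic $\nu$-jets at any finite set of points, for every $\nu$.
\end{lemma}
\begin{proof}
By Lemma \ref{weight} and continuity, $N_a$ has a neighborhood $\mathcal W$ in $\mathcal Y$ with the following properties. In $\mathcal W$, the set $X$ is $\{s>0\}$, and $s$ is a defining function for its boundary, which is strictly pseudoconvex. Also $t>0$, $s+t>0$ and $i\dd\db\varphi\ge\frac14(\omega+\omega')$ on $\mathcal W$.

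Adding sufficiently small bump functions one at a time, choose compactly supported smooth functions $0\le\eta_1\le\eta_2\le\cdots$ on $\mathcal W$ such that the sets $\{\eta_n>0\}$ cover $N_a$, and each set $\{s+\eta_n>0\}\subset\mathcal W$ has smooth strictly pseudoconvex boundary in $\mathcal W$. Let $X_n$ be the union of this set with $X$, and put $X^+=\bigcup X_n$.

The Stein manifold $Y$ in the proof of Theorem \ref{stein} is the complement of a proper analytic subset of $\mathcal Y$. The set $X_n\cap Y$ is locally pseudoconvex in $Y$. Indeed, this holds in $\mathcal W$ by construction, and off the support of $\eta_n$ the set coincides with the Stein manifold $X\cap Y$. Locally pseudoconvex open subsets of a Stein manifold are Stein, and so are their increasing unions \cite{DG}. Hence $X^+\cap Y$ is Stein.

Given jets at points $p_i\in X^+$, let $w$ be a compactly supported smooth function, holomorphic near each $p_i$, with those jets. With cutoffs $\chi_i$ and coordinates $z$ centered at $p_i$, put
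$$\psi=M\varphi+(\nu+2)\sum_i\chi_i\log|z|^2.$$
For large $M$, \eqref{ricci} shows that the hypothesis of (H1) holds away from the $p_i$. Remove from $X^+\cap Y$ the zero set of a nonzero polynomial in $z_1,z_2$ which vanishes at those $p_i$ that lie in $Y$. The remainder is still Stein. By (H1) and (H2), there is $u\in L^2(e^{-\psi})$ on $X^+$ with $\db u=\db w$. Near $p_i$ the function $u$ is holomorphic, and integrability forces its $\nu$-jet to vanish. So $w-u$ is the required function.
\end{proof}

\section{Global existence}\label{existence}

\begin{theorem}\label{global}
Let $k$ be a smooth shear-free rotating congruence on a connected open subset $U$ of $\MM$ or $\MC$.

\noindent 1. Let $x_1,\dots,x_n\in U$ have distinct images under $\Phi$, let $G_i$ be an adapted field near $x_i$, and let $\nu\ge0$. Then there is an adapted field $G$ on all of $U$ which agrees with $G_i$ to order $\nu$ at $x_i$, for every $i$. In particular, the global adapted fields form an infinite-dimensional space.

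\noindent 2. There are two adapted fields on $U$ with no common zero.

In both statements each field can be taken of the form $d\alpha\wedge d\beta$, where $\alpha$ and $\beta$ are smooth complex functions on $U$ which are constant along the rays. If $k$ is analytic, then $\alpha$ and $\beta$ can be taken analytic.
\end{theorem}

The expression $d\alpha\wedge d\beta$ for a null field goes back to Bateman \cite{Bateman}.

\begin{proof}
For $\alpha,\beta\in\A$, the form $d\alpha\wedge d\beta$ restricts to a closed $(2,0)$-form on $\dd\XX$. By Section \ref{twistor}, its pullback under $\tilde\Phi$ is an adapted field on $U$.

The points $p_i=\tilde\Phi(x_i)$ are distinct. In coordinates centered at $p_i$, the field $G_i$ is the pullback of $f_i\,dz_1\wedge dz_2$, where $f_i$ is a CR function; any CR function can occur. By Lewy's theorem, the $\nu$-jet of $f_i$ is that of a holomorphic polynomial, which we write as $\dd j_i/\dd z_1$ with $\deg j_i\le\nu+1$. Theorem \ref{jets} provides $\alpha,\beta\in\A$ whose $(\nu+1)$-jets at $p_i$ are $j_i$ and $z_2$. This proves 1.

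For a compact set $T\subset\dd\XX$, consider the quadruples $(\alpha,\beta,\alpha',\beta')\in\A^4$ such that $d\alpha\wedge d\beta$ and $d\alpha'\wedge d\beta'$ have no common zero on $T$. They form an open set, which we claim is dense. Choose a finite-dimensional subspace $B\subset\A$ whose differentials span the holomorphic cotangent space at each point of a neighborhood $T'$ of $T$ in $\dd\XX$. Add elements of $B^4$ to a given quadruple, and take differentials. This defines a submersion from $B^4\times T'$ to the bundle of quadruples of $(1,0)$-covectors. The locus where both wedge products vanish is a finite union of submanifolds of real codimension at least four. Since $\dim T'=3$, its preimage projects to a set of measure zero in $B^4$. This proves the claim. Exhausting $\dd\XX$ by compact sets and applying Baire's theorem proves 2, since a nonzero $(2,0)$-form stays nonzero on a real hypersurface and under a submersion.

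If $k$ is analytic, then $\tilde\Phi$ is an analytic map into $N_a$. Repeat the argument with $N_a$ in place of $\dd\XX$, and with the holomorphic functions on $X^+$ in place of $\A$, using Lemma \ref{analytic}.
\end{proof}

{\bf Remark.} Each of these fields is either identically zero or nonzero on a dense open set, by boundary uniqueness for holomorphic forms on the connected surface $X$. The proof applies without change to any connected space-time with a conformal local diffeomorphism to $\MC$, and so to any simply connected conformally flat space-time.

\section{Two obstructions}\label{obstructions}

We first show that the hypothesis of rotation is needed in Theorem \ref{global}. This example is probably familiar, and we include the short proof for completeness. In the spinor coordinates of Section \ref{twistor}, the Kerr congruence with parameter $a>0$ has CR manifold
$$N=\Bigl\{[\,i\tau+a,\ (i\tau-a)\zeta,\ 1,\ \zeta\,]:\ \zeta\in\CP^1,\ \tau\in\C,\ \im\tau=a\frac{1-|\zeta|^2}{1+|\zeta|^2}\Bigr\}.$$
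Its rotation vanishes only where $|\zeta|=1$. The outgoing branch is single-valued on the exterior region, that is, off the world tube of the disc spanning the singular ring. This region fibers over $N$ by half-rays.

\begin{theorem}\label{kerr}
The only field adapted to the Kerr congruence on the whole exterior region is zero.
\end{theorem}
\begin{proof}
Such a field descends to a closed form $f\,d\zeta\wedge d\tau$ on $N$. Here $f$ is a CR function for $\zeta\ne\infty$, and $\zeta^2f$ is locally bounded near $\zeta=\infty$. Over each $\tau$ in the strip $|\im\tau|<a$ lies a circle in $N$. The mean $f_n(\tau)$ of $\zeta^{-n}f$ on that circle is a rotation invariant CR function, so it is holomorphic in the strip. It tends to zero locally uniformly at the upper edge if $n<0$, and at the lower edge if $n>-2$. Hence every $f_n$ vanishes, and $f=0$.
\end{proof}

The rest of this section shows that two fields cannot be replaced by one.

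\begin{theorem}\label{zeros}
There is an analytic shear-free rotating congruence on a connected open subset of $\MM$ such that every field adapted to it has a zero.
\end{theorem}

\begin{proof}
We return to the basis in which $h$ is diagonal. Let the unit circle act by
$$\zeta\cdot Z=(\zeta Z_1,\ \zeta^{-1}Z_2,\ \zeta^2Z_3,\ \zeta^{-2}Z_4).$$
For $0<\lambda\le1$, consider the invariant quintic
$$H=Z_1Z_2\,(Z_2^2Z_3+iZ_1^2Z_4)-\lambda Z_3Z_4\,(Z_1^2Z_4+iZ_2^2Z_3).$$
Let $N_\lambda$ be the set of points of $Q$ where $H=0$ and $h(dH,dH)>0$. By Lemma \ref{weight}, part 2, it is an analytic rotating CR submanifold. The sets
$$O_1=Q\cap\{Z_1=Z_4=0\},\qquad O_2=Q\cap\{Z_2=Z_3=0\}$$
are orbits whose isotropy group consists of the cube roots of unity. Orbits on which no coordinate vanishes are free.

\step{1}{For $\lambda<1$ close to $1$, the orbits $O_1$ and $O_2$ lie in one component of $N_\lambda$.}
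On $O_1$ and $O_2$, respectively,
$$dH=Z_2^2Z_3(Z_2\,dZ_1-i\lambda Z_3\,dZ_4),\qquad dH=Z_1^2Z_4(iZ_1\,dZ_2-\lambda Z_4\,dZ_3).$$
So both orbits lie in $N_\lambda$ when $\lambda<1$. Where no coordinate vanishes, put
$$x=\frac{Z_1Z_2}{Z_3Z_4},\qquad y=\frac{Z_2^2Z_3}{Z_1^2Z_4},\qquad u=\log\Bigl|\frac{Z_1}{Z_2}\Bigr|,\qquad v=\log\Bigl|\frac{Z_3}{Z_4}\Bigr|.$$
The monomials $x$ and $y$ generate the group of invariant Laurent monomials of degree zero. Hence $u,v,\arg x,\arg y$ are coordinates on the orbit space of this part of $Q$, and
$$|x|=\cosh v/\cosh u,\qquad |y|=e^{v-2u}.$$
The equation $H=0$ reads $x=\lambda(1+iy)/(y+i)$. If $y$ is real and positive, it gives $|x|=\lambda$ and $\re x>0$. Thus each solution $(u,v)$ of
\begin{equation}\label{curve}
\cosh v=\lambda\cosh u
\end{equation}
determines exactly one orbit in $Q\cap\{H=0\}$ with $y>0$. On such an orbit the quintic is smooth, and logarithmic differentiation gives its tangent plane as
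$$W=\Bigl(\frac{1+2i\theta}{Z_1},\ \frac{1-2i\theta}{Z_2},\ -\frac{1+i\theta}{Z_3},\ -\frac{1-i\theta}{Z_4}\Bigr),\qquad\theta=\frac{2y}{1+y^2}>0.$$
With the normalization $|Z_1|^2+|Z_2|^2=|Z_3|^2+|Z_4|^2=1$, we find
$$h(W,W)=\frac{1+4\theta^2}{|Z_1Z_2|^2}-\frac{1+\theta^2}{|Z_3Z_4|^2}=\frac{1+4\theta^2-\lambda^2(1+\theta^2)}{|Z_1Z_2|^2}>0.$$
So these orbits lie in $N_\lambda$, even for $\lambda=1$.

For $\lambda=1$, the segment $v=-u$, $|u|\le1$, gives a compact path of orbits in $N_1$. Along it the quintic is smooth and transverse to $Q$. For $\lambda$ close to $1$ there is therefore a nearby smooth path of orbits in $N_\lambda$, with $\re x>0$, joining the solutions of \eqref{curve} which have $u=\pm1$ and $uv<0$. Continue it along the branches of \eqref{curve} with $|u|\ge1$ and $uv<0$. These tend to $O_1$ as $u\to-\infty$ and to $O_2$ as $u\to+\infty$.

Fix such a $\lambda<1$. The path contains an arc in the orbit space from $O_1$ to $O_2$. Let $\Sigma\subset N_\lambda$ be the union of the orbits of this arc. It is compact and connected, and lies in a countable union of smooth surfaces.

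\step{2}{The canonical bundle of $N_\lambda$ has no nowhere vanishing continuous section over $\Sigma$.}
This bundle is the restriction of the canonical bundle of the quintic, and the circle acts on it. Suppose that $\Omega$ is such a section, and define $c_p(\zeta)\in\C\setminus0$ by $(\zeta^*\Omega)_p=c_p(\zeta)\Omega_p$. The winding number $n$ of $c_p$ is independent of $p\in\Sigma$.

Along $O_1$ we have $\Omega=e\,d(Z_3/Z_2)\wedge d(Z_4/Z_2)$, with $e$ continuous and nowhere zero. The displayed frame has weight $2$. The loop $\zeta\mapsto\zeta\cdot p$ covers $O_1$ three times, so the winding number of $e(\zeta\cdot p)$ is divisible by $3$. Hence $n\equiv2\pmod3$. Along $O_2$ the frame $d(Z_3/Z_1)\wedge d(Z_4/Z_1)$ has weight $-2$, so $n\equiv-2\pmod3$. This is a contradiction.

\step{3}{The rays in $\Sigma$ belong to a single-valued congruence on an open subset of $\MM$.}
Let $\tau:\Sigma\to[0,1]$ be the parameter of the arc. For small $\epsilon\ge0$, let $g_\epsilon(p)$ be the point of the ray $p$ with determinant $e^{i\epsilon\tau(p)}$. The map $g_\epsilon:\Sigma\to U(2)$ is continuous, and is equivariant for the action
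$$g\mapsto\operatorname{diag}(\zeta^2,\zeta^{-2})\,g\operatorname{diag}(\zeta^{-1},\zeta).$$
The isotropy group of a unitary matrix $g$ consists of the cube roots of unity if $g$ is antidiagonal, and is trivial otherwise. All points on the rays in $O_1\cup O_2$ are antidiagonal. On any other ray in $\Sigma$, an antidiagonal point has determinant $-1/x$, whose real part is negative, so $g_\epsilon(p)$ is not antidiagonal. Thus $g_\epsilon$ preserves isotropy groups, and is injective on each orbit. For $\epsilon>0$ the determinant separates the orbits, so $g_\epsilon$ is injective.

The set $g_0(\Sigma)$ has measure zero in $SU(2)$, so it omits a point $g_\infty$. The light cone of $g_\infty$ meets $SU(2)$ only at $g_\infty$. For small $\epsilon>0$, the set $g_\epsilon(\Sigma)$ therefore lies in the complement of that cone, which we identify with $\MM$.

The local diffeomorphism $I(N_\lambda)\to\MC$ of Lemma \ref{incidence} is injective on the compact connected set $\{(g_\epsilon(p),p):p\in\Sigma\}$. It therefore maps a connected neighborhood of that set diffeomorphically onto an open set $U\subset\MM$. This gives an analytic shear-free rotating congruence on $U$ with $\Phi\circ g_\epsilon=\operatorname{id}_\Sigma$. A nowhere vanishing adapted field, evaluated along $g_\epsilon$, would be a section of the kind excluded in Step 2.
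\end{proof}

{\bf Remark.} The obstruction in this example is topological. We do not determine exactly which rotating congruences admit a nowhere vanishing field.

\section{Essential one-sided embeddings}\label{essentialsection}

A rotating CR submanifold has a one-sided extension at every point. In the terminology of \cite{HS}, the embedding is {\it essential} at the points where there is no two-sided extension. These points form a closed set, and we now show that this set can be prescribed.

\begin{theorem}\label{essential}
Let $N\subset Q$ be a connected rotating CR submanifold, and let $\pi$ be a smooth retraction onto $N$ of a neighborhood of $N$ in $\CP^3$. Let $K\subset N$ be a compact domain with smooth, possibly empty, boundary, and let $E$ be a compact subset of its interior $K^o$. Then the inclusion of $K$ is a $C^\infty$ limit of embeddings $\sigma:K\to Q$ with the following properties.

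\noindent 1. $\pi\circ\sigma=\operatorname{id}$, and $\sigma(K^o)$ is a rotating CR submanifold.

\noindent 2. For $x\in K^o$, this submanifold has a two-sided extension at $\sigma(x)$ if and only if $x\notin E$.
\end{theorem}

It is not enough to take the graph of a holomorphic function with a natural boundary. The natural boundary must coincide with the intersection of the graph with $Q$, and this intersection moves when the function is changed. We proceed by condensation of singularities, using peak functions which can follow the moving boundary.

Regard $N$ as an open subset of $\dd\XX$. The map $(\pi\circ F,s)$ identifies a neighborhood of $K$ in $\XX$ with $K'\times[0,2c)$, where $K'$ is a relatively compact neighborhood of $K$ in $N$ and $c>0$. Write its points as $(x,y)$, and put $T=K\times[0,c]$.

\begin{lemma}\label{stable}
The inclusion of $T$ has a $C^2$ neighborhood $\mathcal V$, among smooth maps $T\to\XX$, with the following property. For each $\iota\in\mathcal V$ and $x\in E$ there is $\gamma\in\A$ such that $\re\gamma\le0$ on $\iota(T)$, while $\gamma=0$ and $d\gamma\ne0$ at $\iota(x,0)$.
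\end{lemma}
\begin{proof}
Since $E$ is compact, it suffices to treat $x$ near a given $p\in E$. Take $\gamma_p$ from Theorem \ref{jets}, part 2. There are a closed coordinate ball $B\subset K^o$ centered at $p$ and a number $c'>0$ such that $\re\gamma_p(\cdot,0)$ has negative definite Hessian on $B$, and $\dd_y\re\gamma_p<0$ on $B\times[0,c']$. On the rest of $T$, the function $\re\gamma_p$ has a negative upper bound. These three conditions are open in $C^2(T)$.

Let $z_1,z_2\in\A$ be coordinates at $p$. For $x$ close to $p$ and $\iota$ close to the inclusion, there are small constants $a_j$ such that $\gamma=\gamma_p+a_0+a_1z_1+a_2z_2$ satisfies $\gamma\circ\iota=0$ and $d(\re\gamma\circ\iota)=-dy$ at $(x,0)$. The function $\re\gamma\circ\iota$ then satisfies the three conditions. They show in turn that it is nonpositive on $B\times\{0\}$, on $B\times[0,c']$, and on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{essential}]
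Fix $\nu\ge3$. We construct $\sigma$ as close as desired to the inclusion in $C^\nu$.

\step{1}{The surface is moved across $Q$.}
For small $\epsilon>0$, put $F_0=e^{-\epsilon J}\circ F$. Then $s\circ F_0=-\tanh2\epsilon$ on $\dd\XX$. Choose a smooth function $\eta\ge0$ on $N$ whose zero set is $E$. Scale it so that, on $K'$, it is small in $C^\nu$ and less than both $c$ and $\tanh2\epsilon$. Put
$$\Theta=(\pi,\ s+\eta\circ\pi).$$
Near $T$ the map $\Theta\circ F_0$ is close to the identity, and its second component is negative where $y=0$. By the inverse function theorem, there is a map $\iota_0:T\to X$ in $\mathcal V$, close to the inclusion in $C^\nu$, such that $\Theta\circ F_0\circ\iota_0=\operatorname{id}$.

We shall construct maps $\iota_n:T\to X$ in $\mathcal V$, and holomorphic maps $F_n$ from neighborhoods of $\iota_n(T)$ to $\CP^3$, such that $\sigma_n=F_n\circ\iota_n$ satisfies
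\begin{equation}\label{section}
\Theta\circ\sigma_n=\operatorname{id}_T.
\end{equation}
Each $\sigma_n$ is then an embedding with complex tangent spaces.

For any such embedding $\sigma'$ and any $x\in E$, choose unitary affine coordinates centered at $\sigma'(x,0)$ in which the tangent plane is $z_3=0$. Write the image locally as a graph $z_3=f(z_1,z_2)$. Let $D_j(\sigma',x)$ be the maximum modulus, on the unit sphere, of the term of degree $j$ in the Taylor series of $f$. This number is independent of the coordinates chosen, and is a continuous function of the $j$-jet of $\sigma'$ at $(x,0)$.

If $E$ is empty, put $\sigma_\infty=\sigma_0$ and go to Step 3. Otherwise, let $x_0,x_1,\dots$ be a sequence in which each point of a countable dense subset of $E$ occurs infinitely often.

\step{2}{Let $j=n+\nu+1$. Given $F_n$ and $\iota_n$, there are $F_{n+1}$ and $\iota_{n+1}$ such that $D_j(\sigma_{n+1},x_n)>j!$, with $\iota_{n+1}$ and $\sigma_{n+1}$ arbitrarily close to $\iota_n$ and $\sigma_n$ in $C^{j-1}$.}
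Put $p=\iota_n(x_n,0)$, and let $\gamma$ be given by Lemma \ref{stable} for $\iota_n$ and $x_n$. Let $Z$ denote a local lift of $F_n$. Choose a linear map $\Lambda$ of $\C^4$ such that $\Lambda Z(p)$ is not in the tangent hyperplane of $F_n$ at $p$. For positive constants $M$ and $l$, put
$$\psi=M\Bigl(\frac{e^{l\gamma}-1}l\Bigr)^j,\qquad F_{n+1}=[Z+\psi\Lambda Z].$$
This does not depend on the lift. Near $p$ we have $\psi=M\gamma^j+O(|\gamma|^{j+1})$. Hence the point $F_n(p)$ and the tangent plane there are unchanged, and the term of degree $j$ in $f$ changes by $M$ times a nonzero polynomial which does not depend on $M$ or $l$. Fix $M$ so large that the new term has maximum modulus greater than $j!$.

Now let $l\to\infty$. Extend $\iota_n$ to a neighborhood of $T$ in $N\times\mathbb R$, as a local inverse of $\Theta\circ F_n$. On the $1/l$-neighborhood of $T$, the function $l\re\gamma\circ\iota_n$ is bounded above independently of $l$. The derivatives of $\psi\circ\iota_n$ of order $i\le j-1$ are therefore $O(l^{i-j})$ there. So on that neighborhood $F_{n+1}\circ\iota_n$ is defined, and differs from $F_n\circ\iota_n$ by $O(l^{-j})$ in $C^0$ and by $O(l^{-1})$ in $C^{j-1}$. The map $\Theta\circ F_{n+1}\circ\iota_n$ differs from the identity by the same amounts.

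Since $l^{-j}$ is much smaller than $1/l$, the inverse function theorem gives a right inverse $\kappa$ of this map on $T$, with values in the $1/l$-neighborhood. It fixes $(x_n,0)$, and it tends to the identity in $C^{j-1}$. Put $\iota_{n+1}=\iota_n\circ\kappa$ with $l$ large. This completes the step.

Make the successive changes so small that every $\iota_n$ lies in $\mathcal V$, and that $\sigma_n$ converges in $C^\infty(T)$ to a map $\sigma_\infty$ close to $\sigma_0$ in $C^\nu$. The inequality obtained at stage $n$ is an open condition in $C^{n+\nu+1}$, and all later changes can be made arbitrarily small in that norm. So we can also arrange that
\begin{equation}\label{diverge}
D_{n+\nu+1}(\sigma_\infty,x_n)\ge(n+\nu+1)!\qquad\text{for all }n.
\end{equation}

\step{3}{The limit has the required properties.}
By \eqref{section}, $\Theta\circ\sigma_\infty=\operatorname{id}$, so $\sigma_\infty$ is an embedding. Its tangent spaces are limits of complex planes, and hence are complex. Its image meets $Q$ exactly where $y=\eta(x)$. Put $\sigma(x)=\sigma_\infty(x,\eta(x))$. Then $\pi\circ\sigma=\operatorname{id}$. The image of $\sigma$ is a real hypersurface in a complex surface with boundary, so it has CR dimension one. It is rotating because $\sigma$ is $C^1$ close to the inclusion.

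If $x\in K^o\setminus E$, then $(x,\eta(x))$ is interior to $T$, and $\sigma_\infty$ provides a two-sided extension. Suppose that there were a two-sided extension at $\sigma(x_n)$. Its graphing function would agree with that of $\sigma_\infty$ along a real hypersurface through the origin of $\C^2$. The holomorphic Taylor series of either function is determined by its values on that hypersurface, so the two series would be equal, and in particular convergent. This contradicts \eqref{diverge}, since the point $x_n$ recurs infinitely often. Finally, the points with no two-sided extension form a closed set, so they include all of $\sigma(E)$.
\end{proof}

\section{Nowhere analytic congruences}\label{last}

Taking for $E$ a closed ball in Theorem \ref{essential} gives an embedding which is essential at every point of an open set, as was asked for in \cite[\S4]{HS}. It also shows that such embeddings are locally dense among all rotating ones. Applied to a Robinson congruence, the theorem gives examples on the whole of space-time.

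\begin{theorem}\label{nonanalytic}
Let $E$ be any closed subset of the Cauchy sphere $SU(2)\subset\MC$. There are a smooth shear-free rotating congruence on all of $\MC$, and a smooth nowhere vanishing field adapted to it, each of which fails to be analytic precisely on the union of the rays of the congruence through $E$. In particular, there are nowhere analytic shear-free rotating congruences on the whole of Minkowski space.
\end{theorem}

\begin{proof}
Let $N=Q\cap\{Z_2=0\}$. This is a rotating three-sphere, with $t=1$, which meets each line $L_g$ exactly once. Let $\Pi:Q\to SU(2)$ send a ray to its point on the Cauchy sphere. It restricts to a diffeomorphism of $N$, by which we identify $N$ with $SU(2)$. Extend $\Pi$ to a retraction $\pi$ of a neighborhood of $Q$, and apply Theorem \ref{essential} with $K=N$.

We obtain a compact rotating CR submanifold $N'=\sigma(N)$ containing exactly one ray through each point of $SU(2)$. By Lemma \ref{incidence} and compactness, $I(N')\to\MC$ is a covering map. It has one sheet over $SU(2)$, and $\MC$ is connected, so it is a diffeomorphism. Thus $N'$ defines a shear-free rotating congruence on $\MC$. By the Kerr theorem, the congruence is analytic near a point if and only if the ray through that point misses $E$.

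If $\sigma$ is close enough to the inclusion, then $d(Z_3/Z_1)\wedge d(Z_4/Z_1)$ is smooth and nowhere zero on $N'$. Its pullback under $\Phi$ is a nowhere vanishing adapted field $G$, which is analytic wherever the congruence is. Conversely, $k$ spans the real kernel of $G$, so the congruence is analytic wherever $G$ is.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} P. Baird and M. Eastwood, {\it CR geometry and conformal foliations}, Ann. Global Anal. Geom. {\bf 44} (2013), 73--90; arXiv:1011.4717.

\bibitem{BW} P. Baird and J. C. Wood, {\it Harmonic morphisms, conformal foliations and shear-free ray congruences}, Bull. Belg. Math. Soc. Simon Stevin {\bf 5} (1998), 549--564; arXiv:dg-ga/9603005.

\bibitem{Bateman} H. Bateman, {\it The Mathematical Analysis of Electrical and Optical Wave-Motion}, Cambridge University Press, 1915.

\bibitem{Curry} S. N. Curry, {\it A smooth counterexample to the Trautman conjecture}, arXiv:2609.03198.

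\bibitem{Demailly} J.-P. Demailly, {\it Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 457--511.

\bibitem{DG} F. Docquier and H. Grauert, {\it Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. {\bf 140} (1960), 94--123.

\bibitem{FK} G. B. Folland and J. J. Kohn, {\it The Neumann Problem for the Cauchy--Riemann Complex}, Ann. of Math. Studies 75, Princeton University Press, 1972.

\bibitem{GS} P. Griffiths and W. Schmid, {\it Locally homogeneous complex manifolds}, Acta Math. {\bf 123} (1969), 253--302.

\bibitem{HS} J. E. Holland and G. Sparling, {\it Null electromagnetic fields and relative CR embeddings}, arXiv:math-ph/0110041.

\bibitem{H65} L. H\"ormander, {\it $L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. {\bf 113} (1965), 89--152.

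\bibitem{Hbook} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kerzman} N. Kerzman, {\it The Bergman kernel function. Differentiability at the boundary}, Math. Ann. {\bf 195} (1972), 149--158.

\bibitem{Lewy} H. Lewy, {\it On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables}, Ann. of Math. (2) {\bf 64} (1956), 514--522.

\bibitem{NT} P. Nurowski and A. Trautman, {\it Robinson manifolds as the Lorentzian analogs of Hermite manifolds}, Differential Geom. Appl. {\bf 17} (2002), 175--195; arXiv:math/0201266.

\bibitem{Penrose} R. Penrose, {\it Twistor algebra}, J. Math. Phys. {\bf 8} (1967), 345--366.

\bibitem{PR} R. Penrose and W. Rindler, {\it Spinors and Space-Time}, vol. 2, Cambridge University Press, 1986.

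\bibitem{Robinson} I. Robinson, {\it Null electromagnetic fields}, J. Math. Phys. {\bf 2} (1961), 290--291.

\bibitem{Tafel} J. Tafel, {\it On the Robinson theorem and shearfree geodesic null congruences}, Lett. Math. Phys. {\bf 10} (1985), 33--39.

\end{thebibliography}

\end{document}
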